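\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quantized Heisenberg Space by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jakobsen and Zhang that the De
Concini-Kac-Procesi Conjecture holds for the algebra $F_q(N)$ at a root of
unity of any odd order $m$. Removing one or two pairs of generators divides
the dimension of an irreducible module by $m$ and lowers the rank of the
Poisson structure by $2$. The same induction covers the quantum symplectic
space studied by Oh.
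\end{abstract}
\maketitle

\section{introduction}

The algebra $F_q(N)$ of Faddeev, Reshetikhin and Takhtadzhyan \cite{frt} is a
deformation of the polynomial ring in $2N$ variables. When $q$ is a primitive
$m$th root of unity, the $m$th powers of its generators are central and serve
as coordinates on a Poisson manifold $\C^{2N}$. Each irreducible module $V$
lies over a point of this manifold, and hence over a symplectic leaf $\s O$.
The conjecture of De Concini, Kac and Procesi \cite{dkp} predicts that
\begin{equation}\label{dkp}
\dim V=m^{\frac12\dim\s O}.
\end{equation}

Jakobsen and Zhang proved this for every odd $m$ \cite[Theorem 6.1]{jz}. They
use Hamiltonian flows, together with the isomorphism of the fiber algebras
along a leaf \cite{cp}, to reach a convenient point. There the module is
induced from a quasipolynomial algebra, whose degree they find from canonical
forms of integer matrices. The two sides of \eqref{dkp} are thus computed
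separately and then compared. Panov \cite{p1,p2} later proved a formula of
the same kind, with leaves taken in the spectrum of the full center, for a
large class of quantum solvable algebras and admissible $m$. His proof
stratifies the spectrum by successive localizations and reduces to quantum
tori. The modules of maximal dimension were constructed explicitly by
Mukherjee \cite{mu}, who calls the algebra quantum Euclidean space.

In this note we show directly that the two sides of \eqref{dkp} obey the same
recursion in $N$. One or two pairs of generators are split off. The Poisson
bivector then loses a single summand $u\wedge v$, while the module breaks into
$m$ eigenspaces of equal dimension for a single operator $K$. This works at
every point, so no flows, canonical forms, stratifications or results on
quantum tori are needed. We use Schur's Lemma, linear algebra, and the fact
that the dimension of a leaf is the rank of the Poisson bivector.

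Several ingredients are not new. The elements $\Omega_i$, their commutation
rules and $m$th powers, and the formulas for the bracket are in \cite{jz}; see
\cite{ly} for the analogues for quantized Weyl algebras. We derive them again
from a product formula that is standard for generalized Weyl algebras
\cite{ba}. The picture of a cycle of eigenspaces with a possible break belongs
to the theory of weight modules over those algebras \cite{ba,dgo,jo}. What we
add is the parallel reduction of module and bivector, in particular the step
which removes two pairs at once.

Section~\ref{s2} puts the relations in a form suited to induction, a form
shared by the algebra of Oh \cite{oh}. Section~\ref{s3} computes the Poisson
structure and gives the recursion for its rank. Section~\ref{s4} gives the
recursion for the modules and deduces the theorem.

\section{definitions and basic relations}\label{s2}

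The algebra $F_q(N)$ has generators $z_i,z_i^*$ ($0\le i<N$) and relations
\begin{equation}\label{def}
\begin{gathered}
z_iz_j=q^{-1}z_jz_i,\quad z_i^*z_j^*=qz_j^*z_i^*\quad(i<j),\qquad
z_iz_j^*=q^{-1}z_j^*z_i\quad(i\ne j),\\
z_iz_i^*-z_i^*z_i=(q^2-1)\sum_{k>i}z_kz_k^*.
\end{gathered}
\end{equation}
Here $q$ is either a non-zero complex number or an indeterminate; in the
latter case the scalars are $\C[q^{\pm1}]$. Put
$\Omega_j=\sum_{k\ge j}z_kz_k^*$ for $0\le j\le N$, so that $\Omega_N=0$. The
relations become
\begin{gather}
uz_i=qz_iu,\qquad uz_i^*=q^{-1}z_i^*u
\qquad\text{for }u\in\{z_j,z_j^*\},\ j>i,\label{r1}\\
z_iz_i^*=\Omega_i-\Omega_{i+1},\qquad
z_i^*z_i=\Omega_i-q^2\Omega_{i+1}.\label{r2}
\end{gather}

\begin{Lem}\label{omega}
Suppose that elements $z_i,z_i^*,\Omega_j$ of an algebra satisfy \eqref{r1}
and \eqref{r2}, and that $\Omega_N=0$ or $\Omega_0=0$. Then
\begin{equation}\label{r3}
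\Omega_jz_i=\gamma_{ij}z_i\Omega_j,\quad
z_i^*\Omega_j=\gamma_{ij}\Omega_jz_i^*,\quad\text{where }
\gamma_{ij}=\begin{cases}1&\text{if }j\le i,\\ q^2&\text{if }j>i.\end{cases}
\end{equation}
\end{Lem}

\begin{proof}
Fix $i$. The differences $\Omega_jz_i-\gamma_{ij}z_i\Omega_j$ and
$z_i^*\Omega_j-\gamma_{ij}\Omega_jz_i^*$ do not change when $j$ is replaced by
$j+1$. For $j\ne i$ this follows by applying \eqref{r1} to
$\Omega_j-\Omega_{j+1}=z_jz_j^*$. For $j=i$ it follows by inserting \eqref{r2}
in $(z_iz_i^*)z_i=z_i(z_i^*z_i)$ and $z_i^*(z_iz_i^*)=(z_i^*z_i)z_i^*$. Both
differences vanish for $j=N$ or for $j=0$, hence for all $j$.
\end{proof}

\begin{Def}
A \emph{chain} of length $N\ge0$ is a family $z_i,z_i^*$ ($0\le i<N$),
$\Omega_j$ ($0\le j\le N$) of elements of an algebra which satisfies
\eqref{r1}, \eqref{r2} and \eqref{r3}.
\end{Def}

The members of index at least $k$ form a chain of length $N-k$. The $\Omega_j$
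of a chain commute with each other, since by \eqref{r3} each of them commutes
with all the differences $\Omega_i-\Omega_{i+1}=z_iz_i^*$.

We also recall why the ordered monomials in the generators form a basis of
$F_q(N)$. Let $B$ be a copy of $F_q(N-1)$ on the indices $1,\dots,N-1$, and
let the automorphism $\sigma$ multiply its generators by $q^{-1}$. Then
$F_q(N)$ is the iterated Ore extension $B[z_0;\sigma][z_0^*;\tau,\delta]$,
where $\tau|_B=\sigma^{-1}$, $\tau(z_0)=z_0$, $\delta|_B=0$ and
$\delta(z_0)=(1-q^2)\Omega_1$. The map $\delta$ respects the relation
$z_0b=\sigma(b)z_0$ because $\Omega_1$ is central in $B$, by \eqref{r3}.

\begin{Rem}\label{oh1}
Oh's algebra, in the presentation used in \cite{jz}, has generators
$x_i,x_i^*$ ($1\le i\le N$) which obey the first line of \eqref{def} and
\[
x_i^*x_i-q^2x_ix_i^*=(q^2-1)\sum_{k<i}q^{k-i}x_kx_k^*.
\]
Put $z_{i-1}=q^ix_i$, $z_{i-1}^*=x_i^*$ and $\Omega_j=-\sum_{k<j}z_kz_k^*$.
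The relations then become \eqref{r1} and \eqref{r2} with $\Omega_0=0$, so this
algebra too is generated by a chain. It is again an iterated Ore extension
\cite{oh}, the pairs being adjoined in increasing order, and so it also has a
basis of ordered monomials.
\end{Rem}

\section{The Poisson structure and its rank}\label{s3}

From now on $m$ is odd and $\varepsilon$ is a primitive $m$th root of unity.
Hence $\varepsilon^2$ is a primitive $m$th root of unity as well.

\subsection{The conjecture}

We shall see that $a_i=z_i^m$ and $a_i^*=(z_i^*)^m$ are central in
$F_\varepsilon(N)$. By the monomial basis they generate a polynomial ring, the
coordinate ring of $\C^{2N}$, over which $F_\varepsilon(N)$ is a finite
module. Following \cite{cp,jz}, the Poisson bracket on this ring is defined by
\begin{equation}\label{br}
\{x^m,y^m\}=\lim_{q\to\varepsilon}\frac{x^my^m-y^mx^m}{m(q^m-1)},
\end{equation}
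where $x,y$ are generators. The limit means that we cancel the factor
$q-\varepsilon$ in the free $\C[q^{\pm1}]$-module $F_q(N)$ and then set
$q=\varepsilon$.

An irreducible $F_\varepsilon(N)$-module $V$ has at most countable dimension,
so central elements act on it as scalars, by Dixmier's form of Schur's Lemma.
Therefore $V$ is finite dimensional, and the values of the $a_i,a_i^*$ on $V$
define a point $\underline a\in\C^{2N}$. The conjecture is \eqref{dkp} for the
leaf $\s O_{\underline a}$ through this point. The tangent space of a leaf is
spanned by the Hamiltonian vector fields, so $\dim\s O_{\underline a}$ is the
rank of the Poisson bivector at $\underline a$.

\subsection{The bracket}

\begin{Prop}\label{post}
The elements $a_i$, $a_i^*$ and $\omega_j=\Omega_j^m$ are central in
$F_\varepsilon(N)$, and
\begin{equation}\label{aw}
a_ia_i^*=\omega_i-\omega_{i+1}.
\end{equation}
For $b\in\{a_j,a_j^*\}$ with $j>i$ we have $\{a_i,b\}=-a_ib$ and
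$\{a_i^*,b\}=a_i^*b$. Moreover, $\{a_i,a_i^*\}=2\omega_{i+1}$.
\end{Prop}

Since $\omega_N=0$, it follows that $\omega_j=\sum_{k\ge j}a_ka_k^*$. One
lemma is enough for the proof.

\begin{Lem}\label{pow}
Given a chain, put
$f_i(t)=\prod_{r=0}^{m-1}(\Omega_i-q^{-2r}t\,\Omega_{i+1})$. Then
\begin{equation}\label{prod}
z_i^m(z_i^*)^m=f_i(1),\qquad (z_i^*)^mz_i^m=f_i(q^{2m}).
\end{equation}
If $q=\varepsilon$, then $f_i(t)=\Omega_i^m-t^m\Omega_{i+1}^m$, and the $m$th
power of each member of the chain commutes with the whole chain.
\end{Lem}

\begin{proof}
By \eqref{r2} and \eqref{r3}, for $s\ge1$,
\begin{align*}
z_i^sz_i^*&=(\Omega_i-q^{2-2s}\Omega_{i+1})\,z_i^{s-1},\\
(z_i^*)^sz_i&=(\Omega_i-q^{2s}\Omega_{i+1})\,(z_i^*)^{s-1}.
\end{align*}
Iteration gives \eqref{prod}. Now let $q=\varepsilon$. For $s=m$ the right
hand sides above are $z_i^*z_i^m$ and $z_i(z_i^*)^m$, by \eqref{r2}. All other
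pairs of members commute up to a power of $\varepsilon$, so the $m$th powers
commute with the chain. The formula for $f_i$ holds because
$\varepsilon^{-2r}$ runs through the $m$th roots of unity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{post}]
The lemma gives centrality and \eqref{aw}. If $yx=q^{\pm1}xy$, then
$x^my^m-y^mx^m=(1-q^{\pm m^2})x^my^m$, so $\{x^m,y^m\}=\mp x^my^m$. With
\eqref{r1} this gives the first two brackets. Finally,
\[
\{a_i,a_i^*\}
=-\lim_{q\to\varepsilon}\frac{q^m+1}{m}\cdot
\frac{f_i(q^{2m})-f_i(1)}{q^{2m}-1}
=-\frac2m\,f_i'(1)\Big|_{q=\varepsilon}=2\omega_{i+1}.\qedhere
\]
\end{proof}

\subsection{Dimensions of the leaves}\label{leaves}

Now let $a_i,a_i^*$ ($0\le i<N$) and $\omega_j$ ($0\le j\le N$) be any complex
numbers satisfying \eqref{aw}. Let $\partial_i,\partial_i^*$ be the standard
basis of $\C^{2N}$, and put
\begin{gather}
e_i=a_i\partial_i+a_i^*\partial_i^*,\qquad
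h_i=a_i\partial_i-a_i^*\partial_i^*,\notag\\
\Pi=\sum_i2\omega_{i+1}\,\partial_i\wedge\partial_i^*
-\sum_{i<j}h_i\wedge e_j.\label{pi}
\end{gather}
When $\omega_N=0$, Proposition~\ref{post} says that $\Pi$ is the Poisson
bivector at $\underline a$. Let $\Pi_k$ be the part of \eqref{pi} with
$i\ge k$. It lies in $\Lambda^2T_k$, where $T_k$ is the span of the
$\partial_i,\partial_i^*$ with $i\ge k$.

Call an index $i$ \emph{idle} if $a_i=a_i^*=\omega_i=\omega_{i+1}=0$. Such an
index contributes nothing to $\Pi$, so deleting $a_i,a_i^*,\omega_{i+1}$ does
not change the rank. If no index is idle, we are in one of three cases:
\begin{itemize}
\item[(O)] $N=0$, or $N=1$ and $\omega_1=0$. Here $\Pi=0$.
\item[(A)] $N\ge1$ and $\omega_1\ne0$. Here we put $k=1$.
\item[(B)] $N\ge2$ and $\omega_1=0$. Here we put $k=2$. Neither $(a_0,a_0^*)$
nor $(a_1,a_1^*)$ is $(0,0)$, since by \eqref{aw} that index would be idle.
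\end{itemize}

\begin{Prop}\label{rank}
In cases {\rm(A)} and {\rm(B)}, $\rank\Pi=2+\rank\Pi_k$.
\end{Prop}

\begin{proof}
Put $E=\sum_{j\ge1}e_j$. In case (A),
\[
\Pi-\Pi_1=2\omega_1\partial_0\wedge\partial_0^*-h_0\wedge E
=\frac1{2\omega_1}(2\omega_1\partial_0-a_0^*E)\wedge
(2\omega_1\partial_0^*-a_0E).
\]
In case (B) we have $\omega_2=-a_1a_1^*$, hence
$2\omega_2\partial_1\wedge\partial_1^*=-h_1\wedge e_1$, and so
\[
\Pi-\Pi_2=-(h_0+h_1)\wedge E.
\]
In both cases $\Pi=u\wedge v+\Pi_k$ with $u,v$ linearly independent modulo
$T_k$; in case (B) this is because $h_0\ne0$ and $e_1\ne0$. The two summands
thus lie in the exterior squares of independent subspaces, and their ranks
add.
\end{proof}

\section{the dimensions of the irreducible representations}\label{s4}

In this section $q=\varepsilon$. Consider a chain of operators acting
irreducibly on a finite dimensional space $V\ne0$. By Lemma~\ref{pow} and
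Schur's Lemma, $z_i^m,(z_i^*)^m,\Omega_j^m$ are scalars $a_i,a_i^*,\omega_j$
satisfying \eqref{aw}. The notation and the cases of Subsection~\ref{leaves}
therefore apply. By \eqref{r3}, $\Omega_0$ is also a scalar, which we call
$c$.

If a nilpotent operator commutes up to a power of $q$ with each member of the
chain, then its kernel is non-zero and invariant, so the operator is zero. In
particular,
\begin{equation}\label{nil}
\omega_j=0\quad\text{implies}\quad\Omega_j=0.
\end{equation}

The next statement is the counterpart of Proposition~\ref{rank}.

\begin{Prop}\label{step}
In cases {\rm(A)} and {\rm(B)}, let $\s B$ be the algebra generated by the
members of the chain of index at least $k$. Then $V$ contains an irreducible
$\s B$-submodule $W$ with $\dim V=m\dim W$.
\end{Prop}

\begin{proof}
Write $z=z_0$ and $z^*=z_0^*$, so that
\begin{equation}\label{zz}
zz^*=c-\Omega_1,\qquad z^*z=c-q^2\Omega_1.
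\end{equation}
We first find an invertible operator $K$ and a primitive $m$th root of unity
$\zeta$ such that
\begin{enumerate}
\item[(i)] $K$ commutes with $\s B$, while $Kz=\zeta zK$ and
$Kz^*=\zeta^{-1}z^*K$;
\item[(ii)] the algebra generated by $z,z^*,K$ and $\s B$ contains the chain.
\end{enumerate}

In case (A), take $K=\Omega_1$ and $\zeta=q^2$.

In case (B), for $i=0,1$, let $y_i=z_i$ if $a_i\ne0$ and $y_i=(z_i^*)^{-1}$
otherwise. Take
\[
K=y_0^{-1}y_1.
\]
By \eqref{r1} and \eqref{r3}, each generator $b$ of $\s B$ satisfies
$by_0=q^dy_0b$ and $by_1=q^dy_1b$ with the same $d\in\{1,2\}$, so it commutes
with $K$. Since $\Omega_1=0$ by \eqref{nil}, the operators $z$, $z^*$ and
$y_0$ commute. Hence \eqref{r1} gives (i), with $\zeta=q$ if $a_1\neq0$ and
$\zeta=q^{-1}$ otherwise. For (ii), recall that the inverse of an invertible
operator on $V$ is a polynomial in that operator. The algebra in (ii) thus
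contains $y_0$ and $y_1=y_0K$, hence an invertible member of the pair
$z_1,z_1^*$. It contains the other member because $z_1z_1^*=-\Omega_2$.

Now, in either case, let $\lambda$ be an eigenvalue of $K$ and put
\[
V_r=\ker(K-\zeta^r\lambda),\qquad r\in\mathbb Z/m\mathbb Z.
\]
These $m$ spaces are independent, as $\lambda\ne0$. By (i) they are stable
under $\s B$, and we have maps
\begin{equation}\label{cyc}
z:V_{r-1}\to V_r,\qquad z^*:V_r\to V_{r-1}.
\end{equation}
Choose an irreducible $\s B$-submodule $W\subseteq V_0$ and consider
\[
U=\sum_{s\ge0}z^sW+\sum_{s\ge0}(z^*)^sW.
\]
Each summand is stable under $K$ and the generators of $\s B$, since these
commute with $z,z^*$ up to scalars. It is then also stable under $zz^*$ and
$z^*z$ by \eqref{zz}, because $\Omega_1$ is $K$ or $0$. It follows that $U$ is
stable under $z$ and $z^*$, and so $U=V$ by (ii). As $z^sW\subseteq V_s$ and
$(z^*)^sW\subseteq V_{-s}$, we get $V=\bigoplus_rV_r$, and $V_0$ is the sum of
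the summands with $m\mid s$. Since $z^m$ and $(z^*)^m$ are scalars, this means
that $V_0=W$.

It remains to see that the $V_r$ all have the same dimension. In case (B), one
of $z,z^*$ is invertible and permutes them cyclically. In case (A), both
composites of the two maps \eqref{cyc} are multiplication by
$c-q^{2r}\lambda$, by \eqref{zz}. This number vanishes for at most one
$r\in\mathbb Z/m\mathbb Z$. So $\dim V_{r-1}=\dim V_r$ for all but at most one
$r$, and these equalities suffice to connect all $m$ spaces of the cycle.
\end{proof}

\begin{Thm}[Jakobsen and Zhang]\label{main}
Let $\varepsilon$ be a primitive $m$th root of unity with $m$ odd, and let $V$
be an irreducible $F_\varepsilon(N)$-module lying over
$\underline a\in\C^{2N}$. Then
\[
\dim V=m^{\frac12\dim\s O_{\underline a}}.
\]
\end{Thm}

\begin{proof}
By Section~\ref{s3}, $V$ is finite dimensional and
$\dim\s O_{\underline a}=\rank\Pi$. It is therefore enough to prove that
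\begin{equation}\label{claim}
\dim V=m^{\frac12\rank\Pi}
\end{equation}
for every chain acting irreducibly on a finite dimensional space $V$. We use
induction on the length $N$.

Suppose that some index $i$ is idle. Then $\Omega_i=\Omega_{i+1}=0$ by
\eqref{nil}, so $z_i$ and $z_i^*$ commute by \eqref{r2}. They are nilpotent
and commute up to a power of $q$ with each member of the chain, hence they are
zero. Deleting $z_i,z_i^*,\Omega_{i+1}$ leaves a chain of length $N-1$ which
acts irreducibly on $V$, and $\rank\Pi$ is unchanged. So \eqref{claim} holds
by induction.

Suppose that no index is idle. In case (O) all members of the chain commute,
by \eqref{nil} and \eqref{r2}, so $\dim V=1$, while $\Pi=0$. In cases (A) and
(B), the members of index at least $k$ form a shorter chain, which acts
irreducibly on the space $W$ of Proposition~\ref{step} and has bivector
$\Pi_k$. By induction and Proposition~\ref{rank},
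\[
\dim V=m\dim W=m^{1+\frac12\rank\Pi_k}=m^{\frac12\rank\Pi}.\qedhere
\]
\end{proof}

\begin{Rem}
The conjecture for Oh's algebra \cite[Remark 6.2]{jz} has been proved at the
same time. The rescaling in Remark~\ref{oh1} multiplies the $m$th powers of
the generators by powers of $q^m$, so it changes neither the coordinates at
$q=\varepsilon$ nor the bracket \eqref{br}. The proof of
Proposition~\ref{post} uses only the chain relations and the monomial basis.
Hence the Poisson bivector is again \eqref{pi}, now with $\omega_0=0$ in place
of $\omega_N=0$, and \eqref{claim} applies.
\end{Rem}

\begin{Rem}
The recursion is easy to solve. List the numbers $\omega_{i+1}$ in increasing
order of $i$, omitting the idle indices $i$. If the list has $n$ entries and
its maximal strings of consecutive zeros have lengths $\ell_1,\dots,\ell_p$,
then
\[
\tfrac12\dim\s O_{\underline a}=n-\sum_{j=1}^p\lceil\ell_j/2\rceil.
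\]
Indeed, both sides vanish in case (O). Step (A) removes a leading non-zero
entry, step (B) removes a leading zero together with the next entry, and
either step lowers both sides by $1$. At a generic point this gives
$\dim V=m^{N-1}$ for $F_\varepsilon(N)$ and $\dim V=m^N$ for Oh's algebra, in
agreement with the degrees found in \cite{jz}.
\end{Rem}

\end{document}
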